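\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\Lo}{\mathscr L_0}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}

\title{HJB equations in infinite dimension:\\ an elementary proof of the verification theorem\\ via splitting of the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the decomposition and verification theorems of Fabbri and Russo for strong solutions of Hamilton-Jacobi-Bellman equations in a Hilbert space. The controlled drift is replaced by small jumps at the points of a time grid, where first order calculus suffices. A Cameron-Martin shift then identifies the martingale part. No weak Dirichlet process or generalized covariation is needed.

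The same argument removes two assumptions: the condition relating the drift to the noise and to the approximating sequence, and the requirement that the gradient of the solution belong to $D(A^*)$.
\end{abstract}

\bigskip
{\bf KEY WORDS AND PHRASES:} Stochastic optimal control in Hilbert spaces; Strong solutions of HJB equations; Verification theorem; Splitting.

\medskip
{\bf 2020 AMS MATH CLASSIFICATION:} 93E20, 60H15, 49L20.

\section{Introduction}

The purpose of this paper is to prove, by classical stochastic calculus alone, the verification theorem of Fabbri and Russo \cite{FR} for the controlled evolution equation
\[
\ud X=\big(AX+b(t,X,a)\big)\ud t+\sigma(t,X)\ud W
\]
in a Hilbert space. The core of that result is an It\^o formula for $v(t,X(t))$, where $v$ is a \emph{strong solution} of the Hamilton-Jacobi-Bellman (HJB) equation. This means that $v$ is once continuously differentiable in space and is the limit of smooth functions $v_n$ for which $\Lo v_n$ also converges, $\Lo$ being the Kolmogorov operator of the equation without $b$.

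The difficulty is that the gradients $\partial_xv_n$ are not assumed to converge, while It\^o's formula for $v_n(t,X(t))$ contains them twice: against the drift $b$ and against the noise. In \cite{FR} the first occurrence is dealt with by a hypothesis. The drift must be a sum $b_g+b_i$, where $b_g$ can be removed by Girsanov's theorem and the integrals of $\langle\partial_xv_n-\partial_xv,b_i\rangle$ along the trajectory tend to zero. The second is dealt with by the Fukushima decomposition for $\nu$-weak Dirichlet processes of \cite{FRconv}. This rests on covariations taken in duals of projective tensor products, and requires $\partial_xv$ to be continuous with values in $D(A^*)$.

\smallskip
Our argument is the following. When $b=0$ the first occurrence is absent, and one can let $n\to\infty$ at once, obtaining a stochastic integral with an unknown integrand. For general $b$ we let the state evolve without drift between the points of a grid, and at each grid point we add the accumulated drift as a jump. The change of $v$ across a jump is computed with $\partial_xv$ itself, so $\partial_xv_n$ never meets $b$. Refining the grid gives the bounded variation part of $v(t,X(t))$ for \emph{every} drift. This in turn determines the unknown integrand, because a shift of the Wiener process is just another change of drift.

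\medskip
Let us place this among the existing approaches to non-regular solutions, for which \cite{FGS} is a general reference. The classical theory of \emph{strong solutions} (see \cite{Gozzi95} and Chapter 4 of \cite{FGS}) assumes or proves some convergence of the gradients. The \emph{weak Dirichlet approach} was introduced in finite dimension by Gozzi and Russo \cite{GR1,GR2}, carried to Hilbert spaces in \cite{FRconv,FR}, and recently extended, in finite dimension, to coefficients that are irregular in time \cite{CR}. In the \emph{backward SDE approach}, Fuhrman and Tessitore \cite{FT} identify the martingale integrand through Malliavin calculus and a joint quadratic variation; there the control has to act in the range of the noise. Closest in spirit to the present paper is the \emph{generalized Dynkin formula} of Federico and Gozzi \cite{FG}, who also pass from the uncontrolled to the controlled dynamics without approximating the gradient. They use $\pi$-semigroups and treat additively controlled Ornstein-Uhlenbeck processes on an infinite horizon. Their result allows mild solutions and unbounded control operators, which we do not consider, but it does not cover state dependent noise.

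The devices we combine are not new. The approximation is a Lie-Trotter splitting, see e.g.\ \cite{BGR}. Finding a martingale integrand by perturbing the Wiener process is an idea we borrow from Bismut \cite{Bismut}. Passing to the limit in the martingales, rather than in their integrands, is done in \cite{GR1,FR}. What we add is the observation that together they prove Theorems 3.7 and 4.1 of \cite{FR} directly, and in a stronger form: (i) no decomposition $b=b_g+b_i$ is required; (ii) $\partial_xv$ need only be continuous with values in the state space. No assumption is added. The proof does rely on the Lipschitz continuity of $\sigma$ assumed in \cite{FR}, and it says nothing about $C^{0,1}$ functions that solve no equation.

\medskip
Section \ref{sec:prel} lists the classical facts we use. Section \ref{sec:HJB} describes the control problem and proves the decomposition, Theorem \ref{th:dec}. The verification theorem is deduced in Section \ref{sec:ver}, and Section \ref{sec:ex} contains an example with a gradient outside $D(A^*)$.

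\section{Preliminary definitions and results}\label{sec:prel}

Let $0\le s<T$ and let $(\Omega,\mathscr F,(\mathscr F_t)_{t\in[s,T]},\P)$ satisfy the usual conditions. Let $H$ and $U$ be real separable Hilbert spaces and let $A$ generate a $C_0$-semigroup $e^{tA}$ on $H$. Let $W$ be a (possibly cylindrical) $Q$-Wiener process on $U$ for this filtration, with $W(s)=0$. We fix an orthonormal basis $(e_j)$ of $U_0=Q^{1/2}(U)$. Then
\[
\int\Phi\ud W=\sum_j\int\Phi e_j\ud w_j,
\]
where the $w_j$ are independent real $(\mathscr F_t)$-Brownian motions. We write $\|\cdot\|$ for the norm of the Hilbert-Schmidt space $\mathcal L_2(U_0,H)$, and ucp for uniform convergence in probability.

Besides Girsanov's theorem for a constant shift, we use the following standard results.
\begin{itemize}
\item[(P1)] \cite[Theorem 7.2]{DZ} An equation $\ud X=(AX+B(t,\omega,X))\ud t+\sigma(t,X)\ud W$, whose coefficients are predictable, Lipschitz and of linear growth in $X$ uniformly in $(t,\omega)$, has a unique continuous mild solution for each adapted initial datum. If the datum is in $L^p(\Omega;H)$, $p>2$, then $\E\sup_t|X(t)|^p<\infty$.
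\item[(P2)] \cite[Proposition 7.3]{DZ} There is a constant $C$ such that, for predictable $\Phi$ and $t\in[s,T]$,
\[
\E\sup_{u\in[s,t]}\Big|\int_s^ue^{(u-r)A}\Phi(r)\ud W(r)\Big|^4\le C\,\E\int_s^t\|\Phi(r)\|^4\ud r .
\]
\item[(P3)] \cite[Section 6.1]{DZ} A mild solution of $\ud Y=AY\ud t+\Phi\ud W$, with $\E\int\|\Phi\|^2\ud t<\infty$, satisfies $\ud\langle Y,p\rangle=\langle Y,A^*p\rangle\ud t+\langle p,\Phi\ud W\rangle$ for every $p\in D(A^*)$.
\item[(P4)] \cite[Theorem 2.4]{BNVW} The usual It\^o formula holds for an $H$-valued It\^o process and a function $\varphi\in C^{1,2}([0,T]\times H)$, that is, one for which $\varphi,\partial_t\varphi,\partial_x\varphi,\partial^2_{xx}\varphi$ are continuous.
\item[(P5)] \cite[Proposition 17.6]{Kal} Real continuous local martingales starting from $0$ tend to $0$ ucp if and only if their terminal brackets tend to $0$ in probability.
\end{itemize}
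We also use, without further mention, an elementary form of uniform continuity. If $\varphi$ is a continuous map between metric spaces and $K$ is compact, then the distance between $\varphi(y)$ and $\varphi(z)$ tends to $0$ with the distance between $y$ and $z$, uniformly for $z\in K$. For us $K$ will be the graph of a continuous path.

\begin{Definition}
Given $T_0\in\,]s,T[$, we denote by $\I$ the vector space of the processes
\[
M(t)=\sum_j\int_s^tz_j(r)\ud w_j(r),\qquad t\in[s,T_0],
\]
where $z=(z_j)$ is progressively measurable and $\int_s^{T_0}|z(r)|_{\ell^2}^2\ud r<\infty$ a.s.
\end{Definition}

A process defined only on $[t',t'']\subseteq[s,T_0]$ and vanishing at $t'$ is extended by $0$ before $t'$ and by its final value after $t''$.

\begin{Lemma}\label{lm:closed}
The space $\I$ is closed under ucp convergence.
\end{Lemma}
\begin{proof}
Let $M_n\in\I$, with integrands $z^n$, converge ucp. By (P5), $(z^n)$ is a Cauchy sequence for convergence in probability in $L^2(s,T_0;\ell^2)$. It therefore has a progressively measurable limit $z$. By (P5) again, $M_n$ converges ucp to the integral of $z$.
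\end{proof}

\section{The control problem and its HJB equation}\label{sec:HJB}

\subsection{The optimal control problem}

Let $\Lambda$ be a Polish space. The two hypotheses below are those of \cite{FR}.

\begin{Hypothesis}\label{hp:coef}
The maps $b\colon[0,T]\times H\times\Lambda\to H$ and $\sigma\colon[0,T]\times H\to\mathcal L_2(U_0,H)$ are continuous. There is $L>0$ such that, for all $t,x,y,a$,
\begin{gather*}
|b(t,x,a)-b(t,y,a)|+\|\sigma(t,x)-\sigma(t,y)\|\le L|x-y|,\\
|b(t,x,a)|+\|\sigma(t,x)\|\le L(1+|x|).
\end{gather*}
\end{Hypothesis}

\begin{Hypothesis}\label{hp:cost}
The function $l\colon[0,T]\times H\times\Lambda\to\R$ is measurable and $g\colon H\to\R$ is continuous.
\end{Hypothesis}

A \emph{control} is a measurable adapted process $a\colon[s,T]\times\Omega\to\Lambda$.\footnote{Such a process agrees $\ud t\otimes\ud\P$-a.e.\ with a predictable one, which has the same trajectory and the same cost.} By (P1), for each $x\in H$ there is a unique continuous adapted process $X$ such that
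\begin{multline}\label{eq:state}
X(t)=e^{(t-s)A}x+\int_s^te^{(t-r)A}b(r,X(r),a(r))\ud r\\
+\int_s^te^{(t-r)A}\sigma(r,X(r))\ud W(r),
\end{multline}
and $\sup_t|X(t)|$ has moments of all orders. The control is \emph{admissible} at $(s,x)$ if the positive or the negative part of $l(r,X(r),a(r))+g(X(T))$ is $\ud r\otimes\ud\P$-integrable. The cost and the value function are
\[
J(s,x;a)=\E\Big[\int_s^Tl(r,X(r),a(r))\ud r+g(X(T))\Big],\qquad V(s,x)=\inf_{a\text{ admissible}}J(s,x;a),
\]
with $V(T,\cdot)=g$. An admissible control attaining the infimum is \emph{optimal} at $(s,x)$.

\subsection{The HJB equation}

Let $D(\Lo)$ be the set of $\varphi\in C^{1,2}([0,T]\times H)$ such that $\partial_x\varphi$ is continuous with values in $D(A^*)$, endowed with the graph norm. For such $\varphi$ put
\[
\Lo\varphi(t,x)=\partial_t\varphi+\langle A^*\partial_x\varphi,x\rangle+\frac12\sum_j\big\langle\partial^2_{xx}\varphi\,\sigma(t,x)e_j,\sigma(t,x)e_j\big\rangle .
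\]
The operator $\Lo$ does not involve $b$. With the Hamiltonians
\[
F_{CV}(t,x,p;a)=\langle p,b(t,x,a)\rangle+l(t,x,a),\qquad F(t,x,p)=\inf_{a\in\Lambda}F_{CV}(t,x,p;a),
\]
the HJB equation reads
\begin{equation}\label{eq:HJB}
\Lo v=-F(t,x,\partial_xv),\qquad v(T,\cdot)=g .
\end{equation}

\begin{Definition}\label{def:strong}
Let $v\in C([0,T]\times H)$ have a Fr\'echet derivative $\partial_xv\in C([0,T[\,\times H;H)$.
\begin{itemize}
\item[(I)] Given $h\in C([0,T]\times H)$, we call $v$ a {\bf strong solution} of $\Lo v=h$ if there are $v_n\in D(\Lo)$ such that $v_n\to v$ and $\Lo v_n\to h$ uniformly on the compact subsets of $[0,T]\times H$.
\item[(II)] We call $v$ a {\bf strong solution} of \eqref{eq:HJB} if $v(T,\cdot)=g$ and (I) holds for some $h\in C([0,T]\times H)$ that equals $-F(t,x,\partial_xv(t,x))$ on $[0,T[\,\times H$.
\end{itemize}
\end{Definition}

\begin{Remark}\label{rm:def}
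Part (II) is Definition 3.5 of \cite{FR} without the requirement that $\partial_xv$ be uniformly continuous on bounded sets with values in $D(A^*)$. The functions $h_n$ and $g_n$ of that definition are $\Lo v_n$ and $v_n(T,\cdot)$. So every strong solution in the sense of \cite{FR} is one in our sense.
\end{Remark}

\subsection{Decomposition of strong solutions along a trajectory}

We begin with the equation without drift,
\begin{equation}\label{eq:free}
\ud Y=AY\ud t+\sigma(t,Y)\ud W .
\end{equation}

\begin{Lemma}\label{lm:free}
Assume Hypothesis \ref{hp:coef} and let $v$ be a strong solution of $\Lo v=h$. Let $Y$ be a mild solution of \eqref{eq:free} on $[t',t'']\subseteq[s,T_0]$, with $Y(t')\in L^4(\Omega,\mathscr F_{t'};H)$. Then the process
\begin{equation}\label{eq:freeM}
v(t,Y(t))-v(t',Y(t'))-\int_{t'}^th(r,Y(r))\ud r,\qquad t\in[t',t''],
\end{equation}
belongs to $\I$.
\end{Lemma}
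\begin{proof}
Suppose first that $v\in D(\Lo)$ and $h=\Lo v$; this case is the usual Yosida argument. For large $\lambda$ let $R_\lambda=\lambda(\lambda-A)^{-1}$, $Y_\lambda=R_\lambda Y$ and $\sigma_\lambda(r)=R_\lambda\sigma(r,Y(r))$. By (P3), applied to $p\in R_\lambda^*(H)$, the process $Y_\lambda$ is an It\^o process with $\ud Y_\lambda=AR_\lambda Y\ud t+\sigma_\lambda\ud W$. By (P4),
\[
v(t,Y_\lambda(t))-v(t',Y_\lambda(t'))-\int_{t'}^t\Big(\partial_tv+\langle A^*\partial_xv,Y_\lambda\rangle+\frac12\sum_j\langle\partial^2_{xx}v\,\sigma_\lambda e_j,\sigma_\lambda e_j\rangle\Big)\ud r
\]
belongs to $\I$, the derivatives being evaluated at $(r,Y_\lambda(r))$. As $\lambda\to\infty$, $R_\lambda$ tends strongly to the identity with bounded norm. Hence, on each path, $Y_\lambda\to Y$ uniformly and $\sigma_\lambda(r)\to\sigma(r,Y(r))$ boundedly in $\mathcal L_2(U_0,H)$. The displayed process thus converges uniformly to \eqref{eq:freeM}, which is in $\I$ by Lemma \ref{lm:closed}.

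In general, apply this to the pairs $(v_n,\Lo v_n)$ of Definition \ref{def:strong}. They converge to $(v,h)$ uniformly on the graph of each path of $Y$, which is compact, and Lemma \ref{lm:closed} applies again.
\end{proof}

\begin{Theorem}\label{th:dec}
Assume Hypothesis \ref{hp:coef} and let $v$ be a strong solution of $\Lo v=h$. Let $x\in H$, let $a$ be any control and let $X$ solve \eqref{eq:state}. Then, a.s.\ for all $t\in[s,T[$,
\begin{multline}\label{eq:dec}
v(t,X(t))=v(s,x)+\int_s^t\Big(h(r,X(r))+\big\langle\partial_xv(r,X(r)),b(r,X(r),a(r))\big\rangle\Big)\ud r\\
+\int_s^t\big\langle\partial_xv(r,X(r)),\sigma(r,X(r))\ud W(r)\big\rangle .
\end{multline}
In particular, a strong solution of \eqref{eq:HJB} satisfies \eqref{eq:dec} with $h=-F(\cdot,\cdot,\partial_xv)$.
\end{Theorem}

\begin{proof}
Fix $T_0\in\,]s,T[$. Write $f(r)=b(r,X(r),a(r))$ and $p(r)=\partial_xv(r,X(r))$, and set
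\[
M(t)=v(t,X(t))-v(s,x)-\int_s^t\big(h(r,X(r))+\langle p(r),f(r)\rangle\big)\ud r,\qquad t\in[s,T_0].
\]

\emph{Step 1: $M$ belongs to $\I$.}
For $m\ge1$ let $\delta=(T_0-s)/m$ and $t_k=s+k\delta$, $0\le k\le m$. Denote by $\lfloor r\rfloor$ and $\lceil r\rceil$ the rounding of $r$ down and up to this grid. Define an adapted c\`adl\`ag process $Y_m$ as follows. It starts from $x$, solves \eqref{eq:free} on each $[t_{k-1},t_k[$, and at $t_k$ it jumps by
\[
\xi_k=\int_{t_{k-1}}^{t_k}e^{(t_k-r)A}f(r)\ud r,\qquad 1\le k\le m.
\]
Since $|f|\le K:=L(1+\sup_t|X(t)|)\in L^4(\Omega)$, (P1) shows by induction on $k$ that $Y_m$ is well defined and that $\E\sup_t|Y_m(t)|^4<\infty$. By the semigroup property, $Y_m$ satisfies \eqref{eq:state} with $\sigma(r,Y_m(r))$ in place of $\sigma(r,X(r))$ and with the drift integral taken only over $[s,\lfloor t\rfloor]$. Therefore
\[
X(t)-Y_m(t)=\int_{\lfloor t\rfloor}^te^{(t-r)A}f(r)\ud r+\int_s^te^{(t-r)A}\big(\sigma(r,X(r))-\sigma(r,Y_m(r))\big)\ud W(r).
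\]
Below, $C$ denotes constants independent of $m$. The first integral is bounded by $CK\delta$. By (P2), the function $u(t)=\E\sup_{[s,t]}|X-Y_m|^4$ satisfies $u(t)\le C\delta^4+C\int_s^tu(r)\ud r$, so $u(T_0)\le Cm^{-4}$ by Gronwall's lemma. This bound is summable, hence
\begin{equation}\label{eq:conv}
Y_m\to X\quad\text{uniformly on }[s,T_0],\text{ a.s.}
\end{equation}

Apply Lemma \ref{lm:free} on each of the $m$ intervals and add up. This shows that
\begin{equation}\label{eq:Mm}
v(t,Y_m(t))-v(s,x)-\int_s^th(r,Y_m(r))\ud r-S_m(t)
\end{equation}
belongs to $\I$, where $S_m$ collects the jumps:
\begin{align*}
S_m(t)&=\sum_{s<t_k\le t}\big(v(t_k,Y_m(t_k))-v(t_k,Y_m(t_k)-\xi_k)\big)\\
&=\int_s^{\lfloor t\rfloor}\big\langle p_m(r),e^{(\lceil r\rceil-r)A}f(r)\big\rangle\ud r .
\end{align*}
The second equality is the fundamental theorem of calculus, with
\[
p_m(r)=\int_0^1\partial_xv\big(t_k,Y_m(t_k)-\theta\xi_k\big)\ud\theta\qquad\text{for }r\in\,]t_{k-1},t_k].
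\]
Fix a path on which \eqref{eq:conv} holds. Since $|\xi_k|\le CK\delta$ and $X$ and $\partial_xv$ are continuous, $p_m\to p$ uniformly on $]s,T_0]$. Moreover $e^{(\lceil r\rceil-r)A}f(r)\to f(r)$ boundedly. By dominated convergence, $S_m(t)\to\int_s^t\langle p,f\rangle\ud r$ uniformly in $t$. Together with \eqref{eq:conv} and the continuity of $v$ and $h$, this shows that \eqref{eq:Mm} converges uniformly to $M$. By Lemma \ref{lm:closed},
\[
M=\sum_i\int_s^\cdot z_i\ud w_i\qquad\text{for some integrand }z.
\]

\emph{Step 2: identification of $z$.}
Fix $j$ and let $\ud\P'=\exp\big(w_j(T)-(T-s)/2\big)\ud\P$. Under the equivalent probability $\P'$, the processes $w_j'(t)=w_j(t)-(t-s)$ and $w_i'=w_i$, $i\ne j$, are independent $(\mathscr F_t)$-Brownian motions. The same process $X$ solves \eqref{eq:state} for this new noise, with $b+\sigma e_j$ in place of $b$. The new drift satisfies Hypothesis \ref{hp:coef} (with $2L$), and $\Lo$ is unchanged. So Step 1 applies under $\P'$, and shows that
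\[
M-\int_s^\cdot\big\langle p(r),\sigma(r,X(r))e_j\big\rangle\ud r
\]
is a $\P'$-local martingale. The process $M-\int_s^\cdot z_j\ud r=\sum_i\int_s^\cdot z_i\ud w_i'$ is one as well. Their difference is a continuous local martingale of bounded variation starting from $0$, so it vanishes. Hence $z_j(r)=\langle p(r),\sigma(r,X(r))e_j\rangle$, $\ud r\otimes\ud\P$-a.e.

This holds for every $j$, which proves \eqref{eq:dec} on $[s,T_0]$. It remains to let $T_0$ increase to $T$ along a sequence.
\end{proof}

\section{The verification theorem}\label{sec:ver}

The passage from the decomposition to optimality is the standard one, as in \cite{FR}.

\begin{Theorem}\label{th:ver}
Assume Hypotheses \ref{hp:coef} and \ref{hp:cost}. Let $v$ be a strong solution of \eqref{eq:HJB} such that $|\partial_xv(t,x)|\le C(1+|x|^q)$ on $[0,T[\,\times H$, for some $C,q\ge0$. Then the following holds.
\begin{itemize}
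\item[(i)] $v\le V$ on $[0,T]\times H$.
\item[(ii)] Let $s<T$ and let $a^*$ be admissible at $(s,x)$, with trajectory $X^*$. Suppose that, $\ud t\otimes\ud\P$-a.e.,
\[
F\big(t,X^*(t),\partial_xv(t,X^*(t))\big)=F_{CV}\big(t,X^*(t),\partial_xv(t,X^*(t));a^*(t)\big).
\]
Then $a^*$ is optimal at $(s,x)$ and $v(s,x)=V(s,x)$.
\end{itemize}
\end{Theorem}
\begin{proof}
At time $T$ we have $v=g=V$. Let $s<T$, take any control $a$, and keep the notation $X,f,p$ of the previous proof. By the growth of $\partial_xv$ and $\sigma$ and the moment bounds for $X$, the stochastic integral in \eqref{eq:dec} is a square integrable martingale $N$ on the whole of $[s,T]$. The function $h(r,X(r))+\langle p(r),f(r)\rangle$ is bounded on each path. We may therefore let $t\uparrow T$ in \eqref{eq:dec}:
\[
g(X(T))=v(s,x)+\int_s^T\big(h(r,X(r))+\langle p(r),f(r)\rangle\big)\ud r+N(T).
\]
For $r<T$ put
\begin{align*}
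\Delta(r)&=h(r,X(r))+\langle p(r),f(r)\rangle+l(r,X(r),a(r))\\
&=F_{CV}(r,X(r),p(r);a(r))-F(r,X(r),p(r))\ \ge\ 0 .
\end{align*}
In particular $l(r,X(r),a(r))$ is bounded below on each path, for $r<T$. Adding its integral to both sides gives, in $]-\infty,+\infty]$,
\[
\int_s^Tl(r,X(r),a(r))\ud r+g(X(T))=v(s,x)+N(T)+\int_s^T\Delta(r)\ud r .
\]
The right-hand side has an integrable negative part and $\E N(T)=0$. Thus
\[
J(s,x;a)=v(s,x)+\E\int_s^T\Delta(r)\ud r\ \ge\ v(s,x),
\]
which gives (i). For $a=a^*$ we have $\Delta=0$ a.e., so $V(s,x)\le J(s,x;a^*)=v(s,x)\le V(s,x)$. This proves (ii).
\end{proof}

\begin{Remark}
By Remark \ref{rm:def}, Theorems \ref{th:dec} and \ref{th:ver} contain Theorems 3.7 and 4.1 of \cite{FR}. Conditions (i) and (ii) on $b_g$ and $b_i$ in Theorem 3.7 of that paper have not been used, nor has the finiteness of $V$.
\end{Remark}

\section{An example}\label{sec:ex}

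The following variant of the example in \cite[Section 5]{FR} is simple enough to be solved by hand. It shows that asking for a gradient in $D(A^*)$ is a real restriction.

Let $A$ be an unbounded generator of a $C_0$-group, and choose $\psi\in H\setminus D(A^*)$. Then $\psi(t)=e^{(T-t)A^*}\psi$ lies outside $D(A^*)$ for every $t$. Let $w$ be a real Brownian motion, $\beta\in\R$ and $\Lambda=[-1,1]$, and consider
\[
\ud X=(AX+aX)\ud t+\beta X\ud w,\qquad l=0,\qquad g(x)=\big(\langle x,\psi\rangle^+\big)^2 .
\]
Here $F(t,x,p)=-|\langle p,x\rangle|$. Take $\psi_n\in D(A^*)$ with $\psi_n\to\psi$, put $\psi_n(t)=e^{(T-t)A^*}\psi_n$ and $c(t)=e^{(\beta^2-2)(T-t)}$, and define
\[
v(t,x)=c(t)\big(\langle x,\psi(t)\rangle^+\big)^2,\qquad v_n(t,x)=c(t)\big(\langle x,\psi_n(t)\rangle^+\big)^{2+1/n}.
\]
Then $v_n\in D(\Lo)$. In $\Lo v_n$ the two terms containing $A^*$ cancel, and
\[
\Lo v_n=\Big(2-\beta^2+\frac{\beta^2}{2}\Big(2+\frac1n\Big)\Big(1+\frac1n\Big)\Big)v_n .
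\]
So $v_n\to v$ and $\Lo v_n\to2v$ uniformly on bounded sets. Since $\langle\partial_xv,x\rangle=2v\ge0$, we have $2v=-F(t,x,\partial_xv)$, and $v$ is a strong solution of \eqref{eq:HJB}. By Theorem \ref{th:ver}, $v=V$ and the control $a^*\equiv-1$ is optimal.

The function $v$ is not twice differentiable in $x$. Its gradient is a multiple of $\psi(t)$, so it is outside $D(A^*)$ wherever it does not vanish. Hence $v$ is not a strong solution in the sense of \cite{FR}.

\begin{small}
\begin{thebibliography}{99}

\bibitem{BGR} A.~Bensoussan, R.~Glowinski and A.~R\u{a}\c{s}canu. Approximation of some stochastic differential equations by the splitting up method. \emph{Appl. Math. Optim.} 25 (1992), 81--106.

\bibitem{Bismut} J.-M.~Bismut. Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions. \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 469--505.

\bibitem{BNVW} Z.~Brze\'zniak, J.~van Neerven, M.~Veraar and L.~Weis. It\^o's formula in UMD Banach spaces and regularity of solutions of the Zakai equation. \emph{J. Differential Equations} 245 (2008), 30--58.

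\bibitem{CR} C.~Ciccarella and F.~Russo. $C^{0,1}$-It\^o chain rules and generalized solutions of parabolic PDEs. arXiv:2505.08813, 2025.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}, 2nd edition. Cambridge University Press, 2014.

\bibitem{FGS} G.~Fabbri, F.~Gozzi and A.~\'Swi\k{e}ch. \emph{Stochastic Optimal Control in Infinite Dimension}. Springer, 2017.

\bibitem{FR} G.~Fabbri and F.~Russo. HJB equations in infinite dimension and optimal control of stochastic evolution equations via generalized Fukushima decomposition. \emph{SIAM J. Control Optim.} 55 (2017), 4072--4091. Statement numbers refer to arXiv:1701.07992, version dated August 1, 2017.

\bibitem{FRconv} G.~Fabbri and F.~Russo. Infinite dimensional weak Dirichlet processes and convolution type processes. \emph{Stochastic Process. Appl.} 127 (2017), 325--357.

\bibitem{FG} S.~Federico and F.~Gozzi. Verification theorems for stochastic optimal control problems in Hilbert spaces by means of a generalized Dynkin formula. \emph{Ann. Appl. Probab.} 28 (2018), 3558--3599.

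\bibitem{FT} M.~Fuhrman and G.~Tessitore. Nonlinear Kolmogorov equations in infinite dimensional spaces: the backward stochastic differential equations approach and applications to optimal control. \emph{Ann. Probab.} 30 (2002), 1397--1465.

\bibitem{Gozzi95} F.~Gozzi. Regularity of solutions of a second order Hamilton-Jacobi equation and application to a control problem. \emph{Comm. Partial Differential Equations} 20 (1995), 775--826.

\bibitem{GR1} F.~Gozzi and F.~Russo. Weak Dirichlet processes with a stochastic control perspective. \emph{Stochastic Process. Appl.} 116 (2006), 1563--1583.

\bibitem{GR2} F.~Gozzi and F.~Russo. Verification theorems for stochastic optimal control problems via a time dependent Fukushima-Dirichlet decomposition. \emph{Stochastic Process. Appl.} 116 (2006), 1530--1562.

\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd edition. Springer, 2002.

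\end{thebibliography}
\end{small}

\end{document}
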